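\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref, enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Property ($P_q$) and the rectifiable Levi core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

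\begin{abstract}
For a smooth, bounded pseudoconvex domain $\Omega\subset\C^n$ we define a subset $\R_q$ of the support of the Levi $q$-core and show that Property ($P_q$) holds on $b\Omega$ if and only if it holds on $\R_q$. In particular, it holds if that support has $2q$-dimensional Hausdorff measure zero. We then treat $\sigma$-finite measure. For $q=1$ the only obstructions are fine analytic discs. If the Levi null spaces have dimension at most $q$, as they do when $q=n-1$, then Property ($P_q$), compactness of the $\dbar$-Neumann operator $N_q$, and the absence of $q$-dimensional complex manifolds in $b\Omega$ are equivalent. Both statements fail for every smaller Hausdorff gauge.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. $\dbar$-Neumann problem, compactness, Property ($P$), Levi core, rectifiability, fine topology. Mathematics Subject Classification. Primary 32W05.}

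\section{Introduction}

Let $\Omega\subset\C^n$ be a smooth, bounded pseudoconvex domain and let $1\le q\le n-1$. Catlin's Property ($P$) $=$ ($P_1$) \cite{Ca84} and its analogue ($P_q$) imply compactness of the $\dbar$-Neumann operator $N_q$; see \cite[Chapter 4]{St10}. A $q$-dimensional complex manifold in $b\Omega$ rules out ($P_q$). The absence of such manifolds implies neither ($P_q$) nor compactness, by examples of Sibony \cite{Si87} and Matheos (see \cite[Theorem 4.25]{St10}). It was shown recently that compactness does not imply ($P$) either \cite{Pre26}.

Dall'Ara and Mongodi \cite{DaMo21} obtained the Levi core from the Levi null distribution $\N$ by a transfinite iteration of Zariski tangent spaces. Treuer \cite{Tr22} proved that \emph{($P$) holds on $b\Omega$ if and only if it holds on the support of the Levi core}. Gupta, Straube and Treuer \cite{GST23} replaced the core by smaller modified cores. Dall'Ara, Mongodi and Treuer \cite{DMT25} proved the analogous theorem for ($P_q$) and the Levi $q$-core $\mathfrak{C}_q(\N)$, which for $q=1$ has the same support as the Levi core.

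We use tangent planes of rectifiable sets instead. A \emph{null patch} is a compact set of positive measure in a $C^1$ submanifold, at each point of which the tangent space contains a complex $q$-plane of Levi null vectors (Definition \ref{patch}). For compact $K\subset b\Omega$, let $\R_q(K)$ be the closure of the union of the null patches in $K$. We call $\R_q=\R_q(b\Omega)$ the \emph{rectifiable Levi core}.

\begin{theorem}\label{main}
The set $\R_q$ is contained in the support $S_{\mathfrak{C}_q(\N)}$ of the Levi $q$-core, and ($P_q$) holds on $b\Omega$ if and only if it holds on $\R_q$. More generally, ($P_q$) holds on a compact set $K\subset b\Omega$ if and only if it holds on $\R_q(K)$.
\end{theorem}

The last statement applies to the supports of the modified cores, so it also refines \cite{GST23}. In Example \ref{exstrict}, $\R_1$ is empty although the Levi core and the modified core are nontrivial.

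Write $\Hm^k$ for Hausdorff measure. Boas \cite{Bo88} and Sibony \cite{Si87} showed that \emph{($P$) holds if the infinite type points are $\Hm^2$-null}, and \cite{Tr22} requires this only of the support of the core. Zhang \cite{Zh19} proved that \emph{$N_{n-1}$ is compact if the weakly pseudoconvex points are $\Hm^{2n-2}$-null}. Theorem \ref{main} covers all degrees. Recall that a set is purely $2q$-unrectifiable if it meets every $2q$-dimensional $C^1$ submanifold in an $\Hm^{2q}$-null set. Such a set can have dimension larger than $2q$.

\begin{cor}\label{null}
If $S_{\mathfrak{C}_q(\N)}$ is purely $2q$-unrectifiable, in particular if it is $\Hm^{2q}$-null, then ($P_q$) holds on $b\Omega$ and $N_q$ is compact.
\end{cor}

Our second result identifies the obstructions that a set of $\sigma$-finite measure can carry. Let $\R_q^*$ be the compact set of points of $\R_q$ that have no neighborhood in $\R_q$ of $\sigma$-finite $\Hm^{2q}$ measure. A \emph{fine analytic disc} is, up to a permutation of the coordinates, the graph of a finely holomorphic map $G\to\C^{n-1}$, where $G\subset\C$ is nonempty and finely open.

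\begin{theorem}\label{second}
\begin{enumerate}[(a)]
\item Property ($P$) holds on $b\Omega$ if and only if $b\Omega$ contains no fine analytic disc and ($P$) holds on $\R_1^*$.
\item Suppose that $\dim\N_x\le q$ for $x\in\R_q$; this is automatic if $q=n-1$. Then ($P_q$) holds on $b\Omega$ if and only if $b\Omega$ contains no $q$-dimensional complex manifold and ($P_q$) holds on $\R_q^*$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{equiv}
Suppose that $\R_q$ has $\sigma$-finite $\Hm^{2q}$ measure and that $\dim\N_x\le q$ on $\R_q$. The following are equivalent:
\begin{enumerate}[(i)]
\item ($P_q$) holds on $b\Omega$;
\item $N_q$ is compact;
\item $b\Omega$ contains no $q$-dimensional complex manifold.
\end{enumerate}
In particular, they are equivalent in $\C^2$ whenever the support of the Levi core has $\sigma$-finite area.
\end{cor}

One might hope that surface measure zero would suffice here. In fact $\sigma$-finiteness cannot be relaxed at all on the scale of Hausdorff measures.

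\begin{theorem}\label{sharp}
Let $h$ be a Hausdorff gauge with $h(t)=o(t^{2q})$ as $t\to0$. There is a smooth, bounded pseudoconvex domain in $\C^n$ with the following properties: $\dim\N_x\le q$ everywhere; the weakly pseudoconvex points are $\Hm^h$-null; the boundary contains no $q$-dimensional complex manifold, and no fine analytic disc if $q=1$; and $N_q$ is not compact.
\end{theorem}

Example \ref{exfine} shows that the word ``fine'' in Theorem \ref{second}(a) and the hypothesis on $\N$ in Theorem \ref{second}(b) cannot be omitted. We do not obtain an analogue of (a) for $2\le q\le n-2$ when the null spaces have dimension larger than $q$.

\section{Property ($P_q$) and the rectifiable Levi core}

Let $H_\psi$ denote the complex Hessian of $\psi$ and $\nabla^2\psi$ its real Hessian. For a Hermitian form $H$, put $\sigma_q(H)=\min_W\tr_WH$, where $W$ runs over complex $q$-planes. This is the sum of the $q$ smallest eigenvalues. We regard $\N_x$ as a complex subspace of $\C^n$, and write $\B(x,r)$ for balls.

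\begin{definition}\label{Pq}
A compact set $K\subset\C^n$ satisfies Property ($P_q$) if for every $M>0$ there is a $C^2$ function $\lambda$ near $K$ with $0\le\lambda\le1$ and $\sigma_q(H_\lambda)\ge M$.
\end{definition}

\begin{definition}\label{patch}
A null patch is a nonempty compact set $E\subset b\Omega$ contained in a $C^1$ submanifold $\Sigma\subset\C^n$, of some dimension $k\ge2q$, such that nonempty relatively open subsets of $E$ have positive $\Hm^k$ measure and, for each $x\in E$, the space $T_x\Sigma\cap\N_x$ contains a complex $q$-plane.
\end{definition}

We recall the construction in \cite{DMT25}. Let $\mathcal F^0$ be the set of complex $q$-planes in $\N$, and let $S_\alpha$ be the set of base points of planes in $\mathcal F^\alpha$. Then $\mathcal F^{\alpha+1}$ consists of the planes of $\mathcal F^\alpha$ that annihilate all smooth functions vanishing on $S_\alpha$. One takes intersections at limit ordinals, and the sequence stabilizes at $\mathfrak{C}_q(\N)$.

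\begin{lem}\label{contain}
$\R_q\subset S_{\mathfrak{C}_q(\N)}$.
\end{lem}

\begin{proof}
Let $E\subset\Sigma$ be a null patch. If a smooth function vanishes on $E$, its differential vanishes on $T_x\Sigma$ at the density points of $E$ in $\Sigma$, and so by continuity at all $x\in E$. By transfinite induction, every complex $q$-plane in $T_x\Sigma\cap\N_x$ with $x\in E$ belongs to every $\mathcal F^\alpha$. Since $S_{\mathfrak{C}_q(\N)}$ is closed, the lemma follows.
\end{proof}

We need a dual form of ($P_q$). It is a version, for viscosity subsolutions, of Sibony's characterization by Jensen measures \cite{Si87}. Let $\mathcal C$ be one of the convex sets of Hermitian forms
$$
\mathcal C_q=\{H:\sigma_q(H)\ge1\},\qquad \mathcal E_j=\{H:H\ge|dz_j|^2\}.
$$

\begin{definition}
An upper semicontinuous function $v\ge0$ is a $\mathcal C$-subsolution if, for $\psi\in C^2$, the sum $v+\psi$ never has a local maximum at a point where $H_\psi$ lies in the interior of $\mathcal C$. It is carried by $K$ if it is defined on $\C^n$ and vanishes off $K$.
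\end{definition}

Two observations will be used repeatedly. If $v+\psi$ has a local maximum at a zero of $v$, then so does $\psi$, and $H_\psi\le0$ there. Thus only points with $v>0$ have to be tested. At such a point, a local maximum relative to a set containing $\{v>0\}$ is a local maximum in $\C^n$.

In particular, $(v-c)^+$ is again a subsolution for $c\ge0$. If $v$ is a $\mathcal C_q$-subsolution, then so is
\begin{equation}\label{localize}
(1+qA)^{-1}\bigl(v-A|x-x_0|^2\bigr)^+,\qquad A>0.
\end{equation}

\begin{lem}\label{dual}
Let $K\subset\C^n$ be compact.
\begin{enumerate}[(a)]
\item $K$ fails ($P_q$) if and only if it carries a $\mathcal C_q$-subsolution $v\not\equiv0$. In that case $K\cap\overline{\B}(x_0,r)$ fails ($P_q$) whenever $v(x_0)>0$ and $r>0$.
\item If $K$ fails ($P$), it carries a nonzero $\mathcal E_j$-subsolution for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
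Suppose that $K$ carries $v\not\equiv0$ and that $\lambda$ is as in Definition \ref{Pq} with $2/M<\max v$. Then $v+2\lambda/M$ attains its maximum over $K$ at a point where $v>0$, which is impossible. This proves the ``if'' part of (a). The last assertion of (a) follows from it by \eqref{localize}.

Now let $\mathcal S$ be the family of $C^2$ functions $\psi$ defined near $K$ with $H_\psi\in\mathcal C$ and $\psi\le0$ on $K$. Since $\mathcal C$ is convex and stable under adding nonnegative forms, regularized maxima show that $\mathcal S$ is closed under finite maxima, up to an arbitrarily small uniform error. Put $v=-\sup_{\mathcal S}\psi$ on $K$ and $v=0$ off $K$. This function is nonnegative and upper semicontinuous.

If $v\equiv0$, compactness gives for each $\eps>0$ some $\psi\in\mathcal S$ with $\psi>-\eps$ on $K$. For $\mathcal C=\mathcal C_q$ this yields ($P_q$). If it happens for all $\mathcal C=\mathcal E_j$, summing over $j$ yields ($P$). It remains to show that $v$ is a subsolution.

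Suppose that $v+\psi_0$ has a local maximum at $x_0$, with $v(x_0)>0$ and $H_{\psi_0}(x_0)$ interior to $\mathcal C$. We may assume that the maximum is strict and equal to $0$. There are then a small ball $B$ about $x_0$ and an $\eps>0$ such that $H_{\psi_0}\in\mathcal C$ and $\psi_0+\eps<0$ on $\overline B$, while $\psi_0+2\eps<-v$ on $bB$. By compactness, some $\psi\in\mathcal S$ exceeds $\psi_0+2\eps$ on $K\cap bB$. Replace $\psi$ in $B$ by a regularized maximum of $\psi$ and $\psi_0+\eps$, and subtract a small constant. The result belongs to $\mathcal S$ and exceeds $-v(x_0)$ at $x_0$, a contradiction.
\end{proof}

The next lemma is local, so it applies to any smooth pseudoconvex hypersurface.

\begin{lem}\label{directions}
Let $v$ be a $\mathcal C_q$-subsolution vanishing off $b\Omega$. If $v(x)>0$ and $v+\psi$ has a local maximum at $x$, then $\tr_WH_\psi(x)\le1$ for some complex $q$-plane $W\subset\N_x$.
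\end{lem}

\begin{proof}
Let $\rho$ be a defining function. For $A,B>0$, the function $v+\psi+A\rho+B\rho^2$ also has a local maximum at $x$. Hence
$$
\tr_W\bigl(H_\psi+AH_\rho+2B|\partial\rho|^2\bigr)\le1
$$
for some $W=W_{A,B}$. Letting $B\to\infty$ along a subsequence, we obtain a complex tangential plane $W_A$ with $\tr_{W_A}(H_\psi+AH_\rho)\le1$. The Levi form is nonnegative, so any limit of the $W_A$ as $A\to\infty$ lies in $\N_x$ and has the required property.
\end{proof}

The following argument is of Alexandrov--Bakelman--Pucci type. See \cite{CC95} for the method, and \cite{Sa20} for its use on sets satisfying a mean curvature inequality.

\begin{pro}\label{abp}
A compact set $K\subset b\Omega$ that fails ($P_q$) contains a null patch.
\end{pro}

\begin{proof}
Let $v$ be given by Lemma \ref{dual}(a). Using the real inner product, define the convex function
$$
g(p)=\max_{x\in K}\bigl(v(x)+\langle p,x\rangle\bigr).
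$$
For small $p$, every maximizer satisfies $v>0$. Let $p$ be a small point at which $g$ has a second order Taylor expansion. The maximizer is then $x_p=\nabla g(p)$. Put $Q=\nabla^2g(p)\ge0$ and fix $\eps>0$. For $x\in K$ near $x_p$, substitute $\xi=(Q+\eps I)^{-1}(x-x_p)$ in the inequality $v(x)\le g(p+\xi)-\langle p+\xi,x\rangle$. This gives
$$
v(x)+\langle p,x-x_p\rangle+\tfrac12\bigl\langle(Q+\eps I)^{-1}(x-x_p),x-x_p\bigr\rangle\le v(x_p).
$$
By Lemma \ref{directions}, there is a complex $q$-plane $W_\eps\subset\N_{x_p}$ on which the real trace of $(Q+\eps I)^{-1}$ is at most $4$. A unit vector in $W_\eps$ therefore has a component of length at most $2\sqrt\eps$ in $\ker Q$. Letting $\eps\to0$, we find that the range of $Q$ contains a complex $q$-plane in $\N_{x_p}$.

By Alexandrov's theorem and \cite[3.1.16]{Fe69}, there are a compact set $A$ of such points $p$, of positive measure, and a $C^1$ map $G$ with $G=\nabla g$ and $dG=\nabla^2g$ on $A$. Shrinking $A$, we may assume that $\nabla^2g$ has constant rank $k$ on $A$. Near a density point $p_0\in A$, the map $G$ embeds each translate of the range of $\nabla^2g(p_0)$. By Fubini's theorem, one of these local translates $T$ meets $A$ in a set of positive $\Hm^k$ measure. For $p\in T\cap A$, the tangent space of $\Sigma=G(T)$ at $x_p$ is the range of $\nabla^2g(p)$. Hence $G(T\cap A)\subset K$ contains a null patch.
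\end{proof}

\section{Sets of $\sigma$-finite measure}

In this section we write $x=(z,y)\in\C^q\times\C^{n-q}$. We first isolate a single sheet over a set of positive measure, and then show that it remains isolated nearby. This follows the pattern of the theorems of Bishop and Basener on analytic structure in hulls \cite{Bi63,Ba72}, and of Wermer's use of subharmonic functions in that setting \cite{We75}.

\begin{lem}\label{box}
Let $K$ be compact and of $\sigma$-finite $\Hm^{2q}$ measure. Let $v\ge0$ be upper semicontinuous and zero off $K$, and suppose that the projection of $\{v>0\}$ to $\C^q$ has positive measure. For each $\delta\in(0,1)$ there are $M>0$, balls $D\subset\C^q$ and $D'\subset\C^{n-q}$ with $\operatorname{diam}D'<1$, and a Borel set $E\subset D$ of positive measure such that
\begin{enumerate}[(i)]
\item $K\cap(\overline D\times bD')=\emptyset$, and $v\le M$ on $D\times D'$;
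\item for $z\in E$, the function $v(z,\cdot)$ is positive at exactly one point of $D'$, and there it exceeds $(1-\delta)M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Eilenberg's inequality \cite[2.10.25]{Fe69}, almost every fiber $K_z$ is countable. If $v(z,\cdot)\not\equiv0$ on such a fiber, then $\{v(z,\cdot)>0\}$ has an isolated point $y$, since otherwise its closure would be a perfect subset of $K_z$. Choose a rational $M$ with $(1-\delta)M<v(z,y)<M$. Next choose a small rational ball $D'\ni y$ whose boundary misses $K_z$, and then a small rational ball $D\ni z$, so that (i) holds and (ii) holds at $z$. There are only countably many triples $(M,D,D')$. For one of them, the Borel set of points satisfying (ii) has positive measure.
\end{proof}

We use the following facts from fine potential theory in the plane. Subharmonic functions are finely continuous. Fine subharmonicity is a finely local property and is preserved by uniform limits \cite{Fu72}. A function $F$ is finely holomorphic if each point has a compact fine neighborhood on which $F$ is a uniform limit of rational functions. This holds if and only if $F$ and $zF$ are finely harmonic, and then $F$ agrees finely locally with a $C^1$ function \cite{Fu81}. Finally, a compact planar set satisfies ($P$) if and only if its fine interior is empty \cite{Si87}, \cite[Chapter 4]{St10}.

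\begin{pro}\label{fine}
Every fine analytic disc contains a compact set of finite $\Hm^2$ measure that fails ($P$). Conversely, a compact set $K\subset\C^n$ of $\sigma$-finite $\Hm^2$ measure that fails ($P$) contains a fine analytic disc.
\end{pro}

\begin{proof}
Let $X$ be a compact fine neighborhood on which $F$ agrees with a $C^1$ map and is a uniform limit of rational maps $F_k$. Its graph has finite area. If the graph satisfied ($P$), the functions $\lambda(z,F_k(z))$ with $k$ large would show that $X$ satisfies ($P$). This is impossible.

For the converse, Lemma \ref{dual}(b) gives, after a permutation of the coordinates, an $\mathcal E_1$-subsolution $v\not\equiv0$ carried by $K$. Let $D,D'$ be balls such that the closure of $\{v>0\}$ misses $\overline D\times bD'$. For $\psi\le0$ plurisubharmonic on $D\times D'$, put $V_\psi(z)=\max_{y\in D'}(v+\psi)^+(z,y)$. We claim that
\begin{equation}\label{sub}
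V_\psi+|z|^2\ \text{ is subharmonic on } D.
\end{equation}
By regularization, we may assume that $\psi$ is smooth and strictly plurisubharmonic. If \eqref{sub} fails, then $V_\psi+|z|^2+\phi$ has a local maximum for some smooth strictly subharmonic $\phi(z)$. Necessarily $V_\psi>0$ at that point. Hence $v+\psi+|z|^2+\phi$ has a local maximum, contrary to the definition of a subsolution.

Taking $\psi=0$ and large balls in \eqref{sub}, we see that the projection of $\{v>0\}$ has positive measure. Apply Lemma \ref{box} with $\delta=1/10$. After translating and shrinking $D$, we may assume that $0\in E$ is a density point of $E$ and that $|z|^2\le M/10$ on $D$. For $\eps>0$ let
$$
\psi_\eps(z,y')=|z|^2-\tfrac{11}{10}M+\max_{y\in D'}\bigl(v(z,y)+\eps\log|y-y'|\bigr)^+ .
$$
This function is upper semicontinuous and nonpositive on $D\times D'$. It is subharmonic on the lines $y'=a+bz$ by \eqref{sub}. On lines with $z$ constant it is a supremum of subharmonic functions. Hence it is plurisubharmonic.

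By \eqref{sub} again, $V_{\psi_\eps}+|z|^2$ is subharmonic. Moreover $0\le V_{\psi_\eps}\le M$, and $V_{\psi_\eps}=0$ on $E$ by (ii). Since $0$ is a density point of $E$, the submean value inequality gives a disc $D_1\ni0$, independent of $\eps$, on which $V_{\psi_\eps}\le M/10$. Letting $\eps\to0$, we obtain
$$
v(z,y)+v(z,y')\le\tfrac65M,\qquad z\in D_1,\quad y,y'\in D',\quad y\ne y'.
$$
Put $V=V_0$. The set $G=\{z\in D_1:V(z)>3M/5\}$ is finely open and contains $0$. For $z\in G$ there is exactly one point $F(z)\in D'$ with $v(z,F(z))>3M/5$. The graph of $F$ lies in $K$.

Let $u$ be pluriharmonic on $\C^n$, let $t>0$ and $z_1\in G$, and choose $c$ with $3M/5<c<V(z_1)$. Take a small ball $D_2'$ about $F(z_1)$, and then a small disc $D_2$ about $z_1$. By upper semicontinuity, the part of $\{v\ge c\}$ in $\overline{D_2}\times D'$ lies in $\overline{D_2}\times D_2'$. We may also arrange that $\psi=tu-\mathrm{const}$ satisfies $-(V(z_1)-c)/2\le\psi\le0$ on $D_2\times D_2'$.

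Now apply \eqref{sub} to $(v-c)^+$ and $\psi$. It shows that $V+|z|^2+tu(z,F(z))$ agrees with a subharmonic function on a fine neighborhood of $z_1$. This function is therefore finely subharmonic on $G$. Dividing by $t$ and letting $t\to\infty$, we find that $u(z,F(z))$ is finely subharmonic. The same holds for $-u$. Thus $F$ and $zF$ are finely harmonic, and $F$ is finely holomorphic.
\end{proof}

For general $q$ we replace subharmonicity by elliptic estimates. Differential inequalities are understood in the viscosity sense \cite{CIL92}. On $\C^q=\mathbb R^{2q}$ put
$$
\mathcal MU=\sup\{\tr(a\nabla^2U):\tfrac12I\le a\le I\}.
$$
The weak Harnack inequality \cite[Theorem 4.8]{CC95}, applied to $m-U$, provides $\delta=\delta(q)\in(0,1)$ with the following property. It passes from continuous to upper semicontinuous functions by sup-convolution.

\begin{itemize}
\item[(H)] Suppose that $0\le U\le m$ and $\mathcal MU\ge-\delta m/r^2$ on $\B(z,2r)$, and that $\sup_{\B(z,r)}U>(1-\delta)m$. Then $U>0$ on more than three quarters of $\B(z,r)$.
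\end{itemize}

Let $\W$ be a smooth field of complex $q$-planes on $\C^n$, and let $\Pi(x)$ be the real orthogonal projection onto $\W_x$. Put $\mathcal L\phi=\tr(\Pi\nabla^2\phi)=4\tr_{\W}H_\phi$. We assume that $\W$ is so close to $\C^q\times\{0\}$ that the diagonal blocks of $\Pi$ satisfy $\Pi_{zz}\ge\frac12I$ and $\tr\Pi_{yy}\le\delta/16$.

\begin{lem}\label{sheet}
Let $v\ge0$, $v\not\equiv0$, be upper semicontinuous and zero off a compact set $K$ of $\sigma$-finite $\Hm^{2q}$ measure. Suppose that $\mathcal Lv\ge-1$. Then there are a ball $D_2\subset\C^q$, a Lipschitz map $f:D_2\to\C^{n-q}$, and a function $V\in W^{1,2}_{\rm loc}(D_2)$, positive on a set of positive measure, with the following property. If $V(z)>0$, then $v(z,f(z))>0$; and if in addition $f$ is differentiable at $z$, the tangent plane of its graph there is $\W_{(z,f(z))}$.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that $K$ misses $\overline D\times bD'$, and that $\psi\le0$ is smooth with $\mathcal L\psi\ge-A$, where $A\ge0$. Using test functions that depend only on $z$, we see that
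\begin{equation}\label{proj}
U(z)=\max_{y\in D'}(v+\psi)^+\quad\text{satisfies}\quad\mathcal MU\ge-1-A\ \text{ on }D.
\end{equation}
Take $\psi=0$ and large balls, and apply (H) at a maximum point. This shows that the projection of $\{v>0\}$ has positive measure.

Apply Lemma \ref{box} with $\delta/4$ in place of $\delta$. Let $E'$ be the set of $z\in E$ such that $\B(z,2r_1)\subset D$ and $E$ fills more than half of $\B(z,r)$ for all $r<r_1$. We fix $r_1<1/2$ so small that $r_1^2\le\delta M/2$ and $E'$ has positive measure. We claim that no points $x=(z,y)$ and $x'=(z',y')$ of $D\times D'$ satisfy
\begin{equation}\label{nopair}
z\in E',\qquad v(x),\,v(x')>(1-\delta)M,\qquad|z-z'|<|y-y'|<r_1.
\end{equation}
Suppose they do, and put $s=|y-y'|$. Let $U_1,U_2$ be the functions \eqref{proj} formed with $-4M/s^2$ times the squared distance of the second variable from $y$ and from $y'$, respectively. Then
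$$
\mathcal MU_i\ge-1-\frac{\delta M}{2s^2}\ge-\frac{\delta M}{s^2}.
$$
By (H), each $U_i$ is positive on more than three quarters of $\B(z,s)$. So both are positive at some point of $E$. Over that point, $v$ is positive at a point at distance less than $s/2$ from $y$, and at a point at distance less than $s/2$ from $y'$. This contradicts (ii).

\emph{Step 2.} Let $z_0\in E'$ be a density point of $E'$. By (ii) and upper semicontinuity, there is $\kappa\in(0,1)$ such that $D_1=\B(z_0,2\kappa)\Subset D$ and any two points of $D_1\times D'$ with $v>(1-\delta)M$ satisfy $|y-y'|<r_1$. For $0<\eps\le1$ and $y\ne y'$ put
\begin{gather*}
\Theta(x-x')=\frac{M|z-z'|^2}{\kappa^2|y-y'|^2}-\eps\log|y-y'|,\\
\Phi_\eps(x,x')=v(x)+v(x')-(2-\delta)M-\Theta(x-x').
\end{gather*}
For $z\in\B(z_0,\kappa)$, let $U_\eps(z)$ be the supremum of $\Phi_\eps^+$ over $y\in D'$ and $x'\in D_1\times D'$. Where $\Phi_\eps>0$ we have
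$$
v(x),\,v(x')>(1-\delta)M,\qquad|z-z'|<\kappa|y-y'|,\qquad e^{-M/\eps}<|y-y'|<r_1.
$$
It follows that $U_\eps$ is upper semicontinuous and that positive suprema are attained at interior points. Also $0\le U_\eps\le M$, and $U_\eps=0$ on $E'$ by \eqref{nopair}.

We show that $\mathcal MU_\eps\ge-C$, with $C$ independent of $\eps$. Let $U_\eps-\phi$ have a local maximum at a point $z$ with $U_\eps(z)>0$, and let $(x,x')$ realize the supremum. Then $v(x)+v(x')-\phi(z)-\Theta(x-x')$ has a local maximum there. Apply the theorem on sums \cite[Theorem 3.2]{CIL92}. Test its matrix inequality on the vectors $(\Pi(x)e_i,\Pi(x')e_i)$, where $\{e_i\}$ is an orthonormal basis of $\mathbb R^{2n}$, and sum over $i$. This gives
$$
-2\le\tr\bigl(\Pi_{zz}(x)\nabla^2\phi(z)\bigr)+\sum_i\bigl\langle\nabla^2\Theta(x-x')\,\xi_i,\xi_i\bigr\rangle,\qquad\xi_i=(\Pi(x)-\Pi(x'))e_i.
$$
In the cone $|z-z'|<\kappa|y-y'|$ we have $|\nabla^2\Theta|\le C|x-x'|^{-2}$, while $|\xi_i|\le C|x-x'|$. So the sum is bounded, as required.

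Let $m(r)=\sup_{\B(z_0,r)}U_\eps$. For small $r$, the set $E'$ fills more than half of $\B(z_0,r)$. Hence (H) implies
$$
m(r)\le(1-\delta)\,m(2r)+Cr^2/\delta .
$$
Iterating, we find a ball $D_2$ about $z_0$ on which $U_\eps\le\delta M/4$ for every $\eps$. Put $c=(1-\delta/4)M$ and let $\eps\to0$. Any two points of $D_2\times D'$ with $v>c$ then satisfy
$$
|y-y'|\le2\kappa^{-1}\delta^{-1/2}|z-z'|.
$$
Thus these points lie on the graph of a Lipschitz map $f:D_2\to\C^{n-q}$. Define $V(z)=\max_{y\in D'}(v-c)^+$. It is positive on $E\cap D_2$.

\emph{Step 3.} The matrix $a(z)=\Pi_{zz}(z,f(z))$ is Lipschitz and uniformly elliptic, and $\tr(a\nabla^2V)\ge-1$ as in \eqref{proj}. Consider the semiconvex functions
$$
V^\eps(z)=\sup_\zeta\bigl(V(\zeta)-|z-\zeta|^2/\eps\bigr)
$$
on a relatively compact subset of $D_2$. Let $z$ be a point of twice differentiability, with maximizer $z^*$, so that $|z-z^*|^2\le\eps M$. With $T=a(z)^{1/2}a(z^*)^{-1/2}$, we have
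$$
V(\zeta)\le V^\eps\bigl(z+T(\zeta-z^*)\bigr)+\eps^{-1}\bigl|z+T(\zeta-z^*)-\zeta\bigr|^2,
$$
with equality at $\zeta=z^*$. Since $|T-I|\le C|z-z^*|$, it follows that $\tr(a(z)\nabla^2V^\eps(z))\ge-C$, uniformly in $\eps$. The singular part of $\nabla^2V^\eps$ is nonnegative, so this inequality holds for measures. Multiply it by $\chi^2V^\eps$, where $\chi$ is a cutoff, and integrate by parts. We obtain $\int\chi^2|\nabla V^\eps|^2\le C$. As $V^\eps$ decreases to $V$, we conclude that $V\in W^{1,2}_{\rm loc}$.

\emph{Step 4.} Suppose that $V(z_1)>0$ and that $f$ is differentiable at $z_1$, with tangent plane different from $\W_{x_1}$ at $x_1=(z_1,f(z_1))$. Some real linear form $\ell$ vanishes on the tangent plane but not on $\W_{x_1}$. Let $\psi=A\,\ell(x-x_1)^2-|x-x_1|^2$ with $A$ large. On a small closed ball about $x_1$ we have $\mathcal L\psi\ge1$, and $\psi\le-|x-x_1|^2/2$ on the graph. For large $t>1$, the maximum of $(v-c)^++t\psi$ over the graph in this ball is attained at an interior point with $v>c$. It is a local maximum of $v+t\psi$, which contradicts $\mathcal Lv\ge-1$.
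\end{proof}

Pseudoconvexity allows us to fill in the holes of this sheet.

\begin{lem}\label{loop}
Suppose that $\N_p=\C^q\times\{0\}$. There is a ball $U$ about $p$ with the following property. Let $\gamma$ be a closed Lipschitz curve in $U\cap b\Omega$, almost everywhere tangent to $\N$, whose $z$-component is $z_1+Re^{it}\omega$, with $|\omega|=1$ and $0\le t\le2\pi$. Then $\gamma$ bounds an analytic disc $\{(z_1+\zeta\omega,g(\zeta)):|\zeta|<R\}$ in $U\cap b\Omega$.
\end{lem}

\begin{proof}
Near $p$, the slice $\Sigma=b\Omega\cap\{z=z_1+\zeta\omega\}$ is a pseudoconvex hypersurface in $\C^{1+n-q}$. All constants below are uniform over these slices. Let $\theta$ be a form on $\Sigma$ defining its complex tangent bundle, with $d\theta(X,JX)\ge0$ on that bundle. Call a vector vertical if $d\zeta$ annihilates it.

The form $d\theta$ is nondegenerate on $\mathcal V=\ker\theta\cap\ker d\zeta$. So there is a unique field $X$ in $\ker\theta$ with $X\zeta=1$ that is $d\theta$-orthogonal to $\mathcal V$. Put $Y=JX$ and $\lambda=d\theta(X,Y)\ge0$. Levi null vectors of $b\Omega$ that are tangent to $\Sigma$ lie in the span of $X$ and $Y$.

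The bracket $[X,Y]$ is vertical, and $\theta([X,Y])=-\lambda$. If $Z$ is a section of $\mathcal V$, then so are $[X,Z]$ and $[Y,Z]$. The identity $d(d\theta)(X,Y,Z)=0$ therefore reads $d\theta([X,Y],Z)=Z\lambda$. Since $\lambda$ is smooth and nonnegative, $|d\lambda|\le C\sqrt\lambda$. Hence
\begin{equation}\label{bracket}
|[X,Y]|\le C\sqrt\lambda .
\end{equation}

Put $X_t=X\cos t+Y\sin t$ and $Y_t=JX_t$. Then $\gamma'=RY_t$, so $\gamma$ is smooth. Define $x(s,t)\in\Sigma$ for $0\le s\le R$ by $\partial_sx=X_t(x)$ and $x(R,t)=\gamma(t)$. Thus $\zeta(x(s,t))=se^{it}$. The vector $e=\partial_tx-sY_t(x)$ is vertical and vanishes for $s=R$. In local coordinates,
$$
\partial_se=(\nabla X_t)\,e-s[X,Y],\qquad\partial_s\bigl(\theta(e)\bigr)=d\theta(X_t,e)+s\lambda=b\,\theta(e)+s\lambda .
$$
Here $b$ is bounded, because $X_t$ is $d\theta$-orthogonal to $\mathcal V$.

Let $I=\int_0^{2\pi}\!\int_0^Rs\lambda\,ds\,dt$. The closed curve $\gamma_0(t)=x(0,t)$ has velocity $e(0,t)$. The second equation gives $|\int_{\gamma_0}\theta|\ge cI$. The first equation, \eqref{bracket} and the Cauchy--Schwarz inequality give $\operatorname{length}(\gamma_0)^2\le CR^2I$. For a closed curve, $|\int_{\gamma_0}\theta|\le C\operatorname{length}(\gamma_0)^2$. Therefore $cI\le CR^2I$, and $I=0$ if $U$ is small.

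It follows that $e\equiv0$. So $\gamma_0$ is constant and $x$ is a holomorphic function of $se^{it}$. The disc lies in $U$ by the maximum principle.
\end{proof}

\begin{pro}\label{manifold}
Let $K\subset b\Omega$ be compact and of $\sigma$-finite $\Hm^{2q}$ measure, with $\dim\N_x\le q$ on $K$. If $K$ fails ($P_q$), then $b\Omega$ contains a $q$-dimensional complex manifold.
\end{pro}

\begin{proof}
Let $v$ be given by Lemma \ref{dual}(a). By that lemma and Proposition \ref{abp}, each point with $v>0$ is a limit of points of null patches. Hence $\dim\N_x=q$ on the closure of $\{v>0\}$. Fix $p$ with $v(p)>0$ and choose unitary coordinates with $\N_p=\C^q\times\{0\}$.

For $x\in b\Omega$ near $p$, let $\W_x\supset\N_x$ be the sum of the eigenspaces of the $q$ smallest eigenvalues of the Levi form. It is the graph of a linear map $B(x):\C^q\to\C^{n-q}$ that depends smoothly on $x$, with $B(p)=0$. Extend $B$ and cut it off, so that $\W$ is as required for Lemma \ref{sheet}. Shrink the ball $U$ of Lemma \ref{loop} so that the cutoff has no effect on $U$. By \eqref{localize}, we may assume that $v$ is supported in $U$. Lemma \ref{directions} gives $\mathcal L(v/4)\ge-1$. Let $f$ and $V$ be given by Lemma \ref{sheet}.

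Choose a Lebesgue point $z_1$ of both $V$ and $|\nabla V|$ with $V(z_1)>0$. We may assume that $z_1=0$, and we put $x_1=(0,f(0))$. If $S$ is the unit sphere of $\C^q$, polar coordinates give
$$
\int_S\int_0^r|\nabla V(s\omega)|\,ds\,d\omega=O(r),\qquad\int_S\int_{r/2}^r|V(s\omega)-V(0)|\,ds\,d\omega=o(r).
$$
Consider the segments $(0,r)\omega$ and the circles $\{se^{it}\omega\}$. On almost all of them, $V$ agrees almost everywhere with an absolutely continuous function, and $f$ is differentiable at almost every point. By Chebyshev's inequality and rotation invariance, for small $r$ there is a set $A\subset S$ of positive measure with this property: for each $\omega\in A$ there is $s\in(r/2,r)$ such that $V>0$ and $f$ is differentiable at almost every point of the segment $[0,s]\omega$ and of the circle $\{se^{it}\omega\}$.

The lifts of these two curves by $f$ lie in $U\cap b\Omega$ and are almost everywhere tangent to $\N$. By Lemma \ref{loop}, the lifted circle bounds a disc $\zeta\mapsto(\zeta\omega,g_\omega(\zeta))$ in $b\Omega$. This disc is tangent to $\N\subset\W$. So along $[0,s]\omega$ both $g_\omega$ and $f$ solve the ordinary differential equation $\dot y=B(z,y)\dot z$, and they agree at $s\omega$. Hence $g_\omega(0)=f(0)$.

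Let $L_\omega$ be the $(1,0)$ vector field $(\omega,B\omega)$. The Taylor coefficients of $g_\omega$ are $G_k(\omega)=(L_\omega^ky)(x_1)/k!$, and $G_k$ is a homogeneous holomorphic polynomial of degree $k$. Cauchy's estimates give $|G_k|\le C(2/r)^k$ on $A$.

The set $\{t\omega:0<t<1,\ \omega\in A\}$ is not pluripolar, so its Siciak extremal function is locally bounded \cite[Section 5.2]{Kl91}. Consequently there is a constant $C_A$ such that
\begin{equation}\label{siciak}
\sup_Sh\le C_A\sup_Ah
\end{equation}
whenever $\log h$ is plurisubharmonic and $h(\zeta z)=|\zeta|h(z)$. Taking $h=|G_k|^{1/k}$, we see that $G=\sum G_k$ is holomorphic on a ball $\B(0,r')$, and $G(\zeta\omega)=g_\omega(\zeta)$ for $\omega\in A$.

Let $\nu$ be the outer normal at $x_1$, and shrink $r'$. For small $\eps>0$, the open set
$$
O_\eps=\{z\in\B(0,r'):(z,G(z))-\eps\nu\in\Omega\}
$$
is pseudoconvex and contains the discs $\{\zeta\omega:|\zeta|<r'\}$, $\omega\in A$. Let $1/h(z)$ be the radius of the largest disc about $0$ in $\{\zeta:\zeta z\in O_\eps\}$. By pseudoconvexity, $\log h$ is plurisubharmonic. So \eqref{siciak} gives $O_\eps\supset\B(0,r'/C_A)$ for all small $\eps$.

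The graph of $G$ over this ball therefore lies in $\overline\Omega$, and it passes through $x_1\in b\Omega$. An analytic disc in $\overline\Omega$ that meets $b\Omega$ lies in $b\Omega$ \cite[Section 4]{KR81}. Hence the graph lies in $b\Omega$.
\end{proof}

\section{The main results and examples}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion is Lemma \ref{contain}, and ($P_q$) passes to compact subsets. Suppose that $K$ fails ($P_q$), and let $v$ be as in Lemma \ref{dual}(a). If $v(x_0)>0$, each set $K\cap\overline\B(x_0,r)$ fails ($P_q$), and so contains a null patch by Proposition \ref{abp}. Thus $x_0\in\R_q(K)$. It follows that $\R_q(K)$ carries $v$ and fails ($P_q$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{null}]
By Fubini's theorem, a null patch meets some $2q$-dimensional $C^1$ submanifold in a set of positive $\Hm^{2q}$ measure. Hence $\R_q=\emptyset$, and Theorem \ref{main} applies.
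\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The conditions are necessary, by Proposition \ref{fine} and because a $q$-dimensional complex manifold obstructs ($P_q$). Suppose that $b\Omega$ fails ($P_q$) while $\R_q^*$ satisfies it. By Theorem \ref{main} and Lemma \ref{dual}, $\R_q$ carries a $\mathcal C_q$-subsolution that is positive at some point $x_0\notin\R_q^*$. For small $r$, the set $\R_q\cap\overline\B(x_0,r)$ has $\sigma$-finite measure and fails ($P_q$). Now apply Proposition \ref{fine} in case (a) and Proposition \ref{manifold} in case (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Here $\R_q^*=\emptyset$, so (iii) implies (i), and (i) implies (ii). The operator $N_q$ is not compact if $b\Omega$ contains a $q$-dimensional complex manifold through a point where $\dim\N\le q$. This is due to \c{S}ahuto\u{g}lu and Straube \cite{SS06}; see \cite[Theorem 4.21]{St10} for general $q$. Every such manifold is covered by null patches and so lies in $\R_q$. Hence (ii) implies (iii).
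\end{proof}

Our examples use a construction of Catlin and Sibony. Let $Y\subset\C^n$ be compact and polynomially convex. There is a smooth plurisubharmonic function $\psi\ge0$, of at least quadratic growth, that vanishes exactly on $Y$ and is strictly plurisubharmonic off $Y$ \cite[Theorem 1.3.8]{Sto07}. After squaring, we may assume that it vanishes to fourth order on $Y$.

Let $r\ge-C(1+|x|)$ be smooth and plurisubharmonic, with $dr\ne0$ on $K=Y\cap\{r=0\}\ne\emptyset$. By Sard's theorem applied to $-r/\psi$, for almost every $s>0$ the set
\begin{equation}\label{bump}
\{\rho<0\},\qquad\rho=r+s\psi,
\end{equation}
is a finite union of smooth, bounded pseudoconvex domains with disjoint closures. Its boundary contains $K$, is strictly pseudoconvex off $K$, and has the same Levi form as $\{r=0\}$ on $K$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The construction is modelled on Wermer's sets \cite{We82}, with logarithms in place of square roots. Use coordinates $(z,w,z',z'')\in\C\times\C\times\C^{q-1}\times\C^{n-q-1}$. Let $\{a_j\}$ be a dense sequence of distinct points of the unit disc $\D$, and put
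$$
X_m=\{(z,\zeta_1,\dots,\zeta_m):e^{\zeta_j}=z-a_j\text{ for }j\le m\}.
$$
Integrals and gradients on $X_m$ are taken in the coordinate $z$.

\emph{The parameters.} Fix a real $\beta\in C_c^\infty(\D)$ equal to $1$ near $0$. Put $\chi_0=\beta(z)$ and $\chi_m=\chi_{m-1}\beta(\zeta_m/R_m)\in C_c^\infty(X_m)$. As $R_m\to\infty$, the Riemann sums
$$
R_m^{-1}\sum_{k\in\mathbb Z}\beta\bigl((\zeta+2\pi ik)/R_m\bigr)^2
$$
converge boundedly to a constant $c>0$. The term $\chi_{m-1}\nabla[\beta(\zeta_m/R_m)]$ stays bounded in $L^2$, by conformal invariance of the Dirichlet integral. Hence $\|\nabla\chi_m\|/\|\chi_m\|$ tends to $\|\nabla\chi_{m-1}\|/\|\chi_{m-1}\|$. If each $R_m\ge5$ is large enough, then
\begin{equation}\label{rayleigh}
\|\nabla\chi_m\|\le C_0\|\chi_m\|\qquad\text{for all }m.
\end{equation}

Let $\phi_j$ be smooth and subharmonic, equal to $\log|z-a_j|$ for $|z-a_j|\ge e^{-R_j}$, with $\Delta\phi_j(a_j)>0$. For small $\eps_j>0$, linearly independent over $\mathbb Q$, put $\phi=\sum\eps_j\phi_j$ and
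$$
K_0=\Bigl\{\Bigl(z,-\sum_j\eps_j\zeta_j\Bigr):|z|\le1,\ e^{\zeta_j}=z-a_j,\ |\zeta_j|\le R_j\text{ for all }j\Bigr\}.
$$
Let $\Gamma_m$ be defined in the same way using only $j\le m$. We choose the parameters in the order $R_1,\eps_1,\tau_1,R_2,\eps_2,\tau_2,\dots$, where $\tau_m\ge m$ is a large number specified below. The $\eps_j$ are taken so small and the $R_j$ so large that $\phi$ is smooth and bounded below, $K_0$ is compact, and for every $m$:
\begin{enumerate}[(1)]
\item $\sum_{j>m}\eps_j\phi_j$ has $C^1$ norm at most $1/(2\tau_m)$ on $\D$;
\item $K_0$ lies within distance $1/\tau_m$ of $\Gamma_m$;
\item the image of $\operatorname{supp}\chi_m$ in $\Gamma_m$ lies within distance $1/\tau_m$ of $K_0$.
\end{enumerate}
To obtain (3), move $z$ slightly so that it avoids the discs $\B(a_j,e^{\pi-R_j})$, $j>m$, and use principal logarithms for these $j$.

Put $K=K_0\times\overline\D^{q-1}\times\{0\}$. By (2), $K$ is covered by $C_m\tau_m^{2q}$ balls of diameter $4/\tau_m$, where $C_m$ does not depend on $\tau_m$. We require $C_m\tau_m^{2q}h(4/\tau_m)<1/m$. Then $\Hm^h(K)=0$.

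\emph{The domain.} The plurisubharmonic function $r_0=\re w+\phi(z)$ vanishes on $K_0$, so $r_0\le0$ on the polynomial hull $\widehat{K}_0$. We claim that $X=(\widehat{K}_0\cap\{r_0=0\})\setminus K_0$ is empty. This is an instance of a known principle in $\C^2$, see \cite{SS06,NRS26}; we include the argument.

No strictly plurisubharmonic $u$ has a local maximum on $X$. Otherwise we could make the maximum strict, and $u+Ar_0$ with $A$ large would violate Rossi's local maximum principle on $\widehat K_0$ (see \cite{Sto07}). So the indicator function of $X$ is a $\mathcal C_1$-subsolution on $\C^2\setminus K_0$. By Lemma \ref{directions} with the zero test function, $\Delta\phi=0$ on $X$.

If $x\in X$ is a nearest point of $X$ to a point $b$, apply the same lemma to $te^{-A|\cdot-b|^2}$ with $A$ and $t$ large. It shows that $x-b$ is orthogonal to the complex tangent line at $x$. By Bony's theorem \cite{Bo69}, $X$ is invariant under the local flows of complex tangential vector fields. Its projection to the $z$-plane is therefore open. But $\overline\D\cap\{\Delta\phi=0\}$ is nowhere dense, so $X=\emptyset$.

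Now form \eqref{bump} with $r=r_0+|z''|^2$ and $Y=\widehat K_0\times\overline\D^{q-1}\times\{0\}$. Its weakly pseudoconvex set is $K$, and $\dim\N=q$ there. On a connected complex manifold in $K$, the function $z$ takes values in a nowhere dense set and so is constant. Then $\re w$, and hence $w$, is constant. Such a manifold has dimension less than $q$. If $q=1$, Propositions \ref{fine} and \ref{manifold} show that there is no fine analytic disc either.

\emph{Noncompactness.} Fix $m$, and write $\tau=\tau_m$ and $\eta=w+\sum_{j\le m}\eps_j\zeta_j$. Fix $\chi\in C_c^\infty(\D^{q-1})$, $\chi\not\equiv0$. On $\{\rho\le0\}$ define
$$
U_m=\sum\chi_m(z,\zeta)\,\chi(z')\,\beta(\eta/d_m)\,(1-\tau\eta)^{-n},
$$
where the sum is over the points of $X_m$ above $z$. The $\eps_j$ are rationally independent, so the summands have disjoint supports if $d_m\le1/m$ is small enough. We fix $d_m$ before $\tau$.

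On the support of a summand, $\rho=\re\eta+|z''|^2+T$, where $T=\sum_{j>m}\eps_j\phi_j+s\psi\ge-1/(2\tau)$. Therefore $\re(1-\tau\eta)\ge\frac12+\tau|z''|^2$, and
\begin{equation}\label{decay}
|1-\tau\eta|\ge c\,(1+\tau|\eta|+\tau|z''|^2).
\end{equation}
By (3), the distance to $K$ is at most $|\eta|+|z''|+1/\tau$. Together with (1) and the vanishing of $\psi$ on $K$, this gives $|\nabla T|\le C|1-\tau\eta|/\tau$. Here and below, $c$ and $C$ do not depend on $m$, and $m$ is large.

Write $(z_1,\dots,z_q)=(z,z')$ and $L_j=\partial_{z_j}-(\rho_{z_j}/\rho_w)\partial_w$. From $L_j\rho=0$ we get $L_j\eta=-2L_jT$, and so
$$
|L_j(1-\tau\eta)^{-n}|\le C|1-\tau\eta|^{-n}.
$$
By \eqref{decay}, the integral of $|1-\tau\eta|^{-2n}$ in $(\eta,z'')$ is at most $C\tau^{-(n-q+1)}$. Derivatives of $\beta(\eta/d_m)$ contribute at most $CC_m'\tau^{-2n}$ to the squared norms below, with $C_m'$ independent of $\tau$. They are negligible if $\tau_m$ is chosen large. Using \eqref{rayleigh}, we obtain
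$$
\|U_m\|^2+\|\dbar U_m\|^2+\sum_{j\le q}\|L_jU_m\|^2\le C\tau^{-(n-q+1)}\|\chi_m\|^2.
$$
Over $\operatorname{supp}(\chi_m\chi)$, consider the region $|\tau\eta+4|<1$, $\tau|z''|^2<1$. There $T\le1/\tau$ and hence $\rho<0$. Also $\beta(\eta/d_m)=1$ there if $\tau_m$ is large. Thus $\|U_m\|^2\ge c\tau^{-(n-q+1)}\|\chi_m\|^2$.

Near $K$, choose an orthonormal frame of $(1,0)$ fields whose first $q$ members have the same span as $L_1,\dots,L_q$. Let $\omega_1,\dots,\omega_n$ be the dual frame. The forms
$$
u_m=\|U_m\|^{-1}U_m\,\overline\omega_1\wedge\dots\wedge\overline\omega_q
$$
lie in the domain of $\dbar^*$, and $\|\dbar u_m\|+\|\dbar^*u_m\|\le C$. Their supports shrink to the boundary, so they tend weakly to zero, but not in norm. By \cite[Proposition 4.2]{St10}, $N_q$ is not compact on some component of $\{\rho<0\}$. That component is the required domain.
\end{proof}

\begin{example}\label{exfine}
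We give a domain in $\C^3$ whose weakly pseudoconvex set has finite area, whose boundary contains no analytic disc, and which fails ($P$).

With $a_j$ as above, choose $r_j>0$ so small that $Z=\overline\D\setminus\bigcup\B(a_j,r_j)$ has nonempty fine interior. Let $F=\sum c_j/(z-a_j)$, where $c_j\ne0$ and $\sum|c_j|/r_j^2<\infty$, and let $F_m$ be the partial sums. Then $F$ is Lipschitz on $Z$. Its graph $\Gamma$ over $Z$ has finite area and contains a fine analytic disc. It contains no analytic disc, since $Z$ is nowhere dense.

The polynomial $(w-F_m(z))\prod_{j\le m}(z-a_j)$ is bounded on $\Gamma$ by $2^m\sum_{j>m}|c_j|/r_j$. On $\{z=a_m\}$ it equals $-c_m\prod_{j<m}(a_m-a_j)$. So if the $c_j$ decrease fast enough, $z\ne a_m$ on $\widehat\Gamma$ for every $m$. By the Oka--Weil theorem, $1/(z-a_m)$ and $w-F_m(z)$ have the same suprema on $\widehat\Gamma$ as on $\Gamma$. Hence $\widehat\Gamma=\Gamma$.

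Take $Y=\Gamma\times\{0\}$ and $r=\re z_3$ in \eqref{bump}. A component whose boundary contains a fine analytic disc has the stated properties.
\end{example}

\begin{example}\label{exstrict}
Let $g$ be a continuous function on $[0,1]$ that agrees with no $C^1$ function on a set of positive measure; almost every Brownian path will do. Put
$$
Y=\{(x+iy,\,ig(y)):x,y\in[0,1]\}\subset\C^2 .
$$
The polynomial $w/i$ is real on $Y$, and its level sets in $Y$ are planar sets with connected complement. So $Y$ is polynomially convex. Let $\Omega$ be the component of \eqref{bump}, with $r=\re w$, whose boundary contains $Y$. Its weakly pseudoconvex set is $Y$, and $\N=\C\times\{0\}$ there.

No subarc of the graph of $g$ lies in a smooth curve. Hence the Zariski tangent space of $Y$ is $T_pb\Omega$ at each $p\in Y$, and the Levi core has support $Y$. The modified core of \cite{GST23} discards in addition those points near which some linear projection of $Y$ onto $\N_p$ satisfies ($P$). But each projection $z+aw$ maps every nonempty relatively open subset of $Y$ onto a set with interior, because $y+(\re a)g(y)$ is constant on no interval. So the modified core also has support $Y$.

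On the other hand $\Hm^3(Y)=0$, so a null patch would lie in a $C^1$ surface that is locally a graph over the $z$-plane. By Fubini's theorem, $g$ would then agree with a $C^1$ function on a set of positive measure. Thus $\R_1=\emptyset$, and ($P$) holds on $b\Omega$ by Theorem \ref{main}.
\end{example}

\end{document}
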